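\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{parskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{con}{Conjecture}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ld}{\lambda}
\newcommand{\n}{\nabla}
\newcommand{\into}{\int_{\Omega}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title[gaps between consecutive eigenvalues of Laplacian]{A short proof of the estimate of the gaps between consecutive eigenvalues of Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, Zheng and Yang proved that the Dirichlet eigenvalues of a bounded domain in $\mathbb R^n$ satisfy $\ld_{k+1}-\ld_k\leq 4\ld_1\sqrt{C_0(n)/n}\,k^{1/n}$, where $C_0(n)$ is the constant of Cheng and Yang. We prove this inequality in a few lines, with the same constant. The first eigenfunction times a plane wave is an approximate eigenfunction for the midpoint of the gap, and Parseval's identity bounds the gap by the error. The same argument gives their estimates in negative curvature and the bound they conjectured for general Riemannian manifolds.
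\end{abstract}
\maketitle

\section{introduction}

Consider the Dirichlet problem
\begin{equation}\label{D}
\left\{
\begin{aligned}
\Delta u&=-\ld u &&\text{in }\Omega,\\
u&=0 &&\text{on }\partial\Omega,
\end{aligned}
\right.
\end{equation}
on a bounded domain $\Omega$ of a complete Riemannian manifold $M$ of dimension $n$. We list its eigenvalues with multiplicity,
\[
0\leq\ld_1\leq\ld_2\leq\cdots\nearrow\infty,
\]
so that $\ld_1=0$ if $\Omega$ is a closed manifold. We fix real eigenfunctions $u_j\in H^1_0(\Omega)$ forming an orthonormal basis of $L^2(\Omega)$. Other functions may be complex valued, and $\|\cdot\|$ is the norm of $L^2(\Omega)$.

The question is how large $\ld_{k+1}-\ld_k$ can be. For $M=\mathbb R^n$, the first answer was the inequality
\begin{equation}\label{PPW}
\ld_{k+1}-\ld_k\leq\frac{4}{nk}\sum_{j=1}^k\ld_j
\end{equation}
of Payne, P\'olya and Weinberger \cite{PPW} ($n=2$) and Thompson \cite{Th}. It was sharpened by Hile and Protter \cite{HP}, and then by Yang \cite{Y}, who found
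\begin{equation}\label{Yang}
\sum_{j=1}^k(\ld_{k+1}-\ld_j)^2\leq\frac4n\sum_{j=1}^k(\ld_{k+1}-\ld_j)\ld_j .
\end{equation}
In 2007, Cheng and Yang \cite[Theorem 3.1]{CY} deduced from \eqref{Yang} that there is a constant $C_0(n)\leq1+\frac4n$ such that
\begin{equation}\label{CY}
\ld_{k+1}\leq C_0(n)k^{\frac2n}\ld_1\qquad(k\geq1).
\end{equation}
Chen and Cheng \cite{CC} carried this over to bounded domains of a complete manifold $M$, in the form
\begin{equation}\label{CC}
\ld_{k+1}+\frac{n^2}{4}H_0^2\leq C_0(n)k^{\frac2n}\Big(\ld_1+\frac{n^2}{4}H_0^2\Big).
\end{equation}
Here $H_0^2$ is the infimum of $\sup_\Omega|H|^2$ over all isometric immersions of $M$ into Euclidean spaces, $H$ being the mean curvature vector.

Together, \eqref{PPW} and \eqref{CY} bound the gap only by a multiple of $k^{2/n}$. The largest gaps of the round sphere have order $k^{1/n}$, and this led Chen, Zheng and Yang \cite{CZY} to the following conjecture.

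\begin{con}[\cite{CZY}]\label{conj}
For every bounded domain $\Omega$ of a complete $n$-dimensional Riemannian manifold, there is a constant $C_{n,\Omega}$ such that
\begin{equation}\label{gap}
\ld_{k+1}-\ld_k\leq C_{n,\Omega}k^{\frac1n}\qquad(k\geq1).
\end{equation}
\end{con}

Their main theorem settles the Euclidean case with an explicit constant. The purpose of this paper is to give a simpler proof of it.

\begin{thm}[\cite{CZY}]\label{main}
Let $\Omega$ be a bounded domain in $\mathbb R^n$, and let $C_0(n)$ be any constant for which \eqref{CY} holds. Then, for every $k\geq1$,
\begin{equation}\label{mainineq}
\ld_{k+1}-\ld_k\leq4\ld_1\sqrt{\frac{C_0(n)}{n}}\;k^{\frac1n}.
\end{equation}
\end{thm}

No regularity of $\partial\Omega$ is needed. Our proof uses Green's formula, Parseval's identity, and the inequality \eqref{CY} that defines the constant. It also gives the two other estimates of \cite{CZY}.

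\begin{cor}[\cite{CZY}]\label{hyp}
If $M$ is the hyperbolic space $\mathbb H^n(-1)$, then \eqref{gap} holds with
\[
C_{n,\Omega}=4\left[C_0(n)\Big(\ld_1-\frac{(n-1)^2}{4}\Big)\Big(\ld_1+\frac{n^2}{4}H_0^2\Big)\right]^{\frac12}.
\]
\end{cor}

\begin{cor}[\cite{CZY}]\label{pinched}
If $M$ is simply connected, $n\geq3$, and the sectional curvature lies in $[-a^2,-b^2]$ with $a\geq b\geq0$, then \eqref{gap} holds with
\[
C_{n,\Omega}=4\left[C_0(n)\Big(\ld_1-\frac{(n-1)^2}{4}b^2+\frac{a^2-b^2}{4}\Big)\Big(\ld_1+\frac{n^2}{4}H_0^2\Big)\right]^{\frac12}.
\]
\end{cor}

If no explicit constant is asked for, the curvature assumptions can be dropped. This statement also appears in Zeng \cite[Theorem 1.2]{Z}, where it is approached through an isometric immersion.

\begin{cor}\label{general}
Conjecture \ref{conj} is true.
\end{cor}

\begin{rem}
The proof in \cite{CZY} starts from an inequality for products $gu_m$ with $g$ arbitrary. That inequality is obtained from sum rules and a constrained extremal problem for infinite sequences, treated by Lagrange multipliers. One then puts $g=e^{\ii\alpha f}$ and optimizes in $\alpha$. The later papers we know, by Zeng \cite{Z} and by Silva, Miranda and Ara\'ujo Filho \cite{SMA}, rest on the same inequality or on the same extremal problem. The proof below needs no sum rule, no extremal problem and no optimization.
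\end{rem}

\begin{rem}
The two ingredients of our proof are known. The trial function $e^{\ii tx_l}u_1$ is the one used in \cite{CZY}, and plane waves times eigenfunctions occur earlier in Hermi \cite{He} and in Harrell and Stubbe \cite{HS2}. Lemma \ref{key} is the classical bound for the distance to the spectrum by a residual (Weinstein \cite{W}; see also Kato \cite{K}). Our contribution is to combine them at the midpoint of the gap, with the frequency $t$ chosen so that only one error term is left.
\end{rem}

\section{proofs of main results}

We begin with the residual bound, which is valid on any $M$.

\begin{lem}\label{key}
Let $k\geq1$ and $z=\frac12(\ld_k+\ld_{k+1})$. If $v\in H^1_0(\Omega)$ and $\Delta v\in L^2(\Omega)$, then
\begin{equation}\label{res}
(\ld_{k+1}-\ld_k)\,\|v\|\leq2\,\|\Delta v+zv\|.
\end{equation}
\end{lem}

\begin{proof}
Since $v$ and $u_j$ both belong to $H^1_0(\Omega)$,
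\begin{equation}\label{green}
\into u_j\Delta v=-\into\n u_j\cdot\n v=-\ld_j\into u_jv .
\end{equation}
No eigenvalue lies strictly between $\ld_k$ and $\ld_{k+1}$, so $|z-\ld_j|\geq\frac12(\ld_{k+1}-\ld_k)$ for all $j$. By Parseval's identity,
\[
\|\Delta v+zv\|^2=\sum_{j=1}^\infty(z-\ld_j)^2\Big|\into u_jv\Big|^2\geq\frac{(\ld_{k+1}-\ld_k)^2}{4}\,\|v\|^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $\|\n u_1\|^2=\ld_1$, some coordinate $x_l$ has $\|\partial_lu_1\|^2\leq\ld_1/n$. With $z$ as in Lemma \ref{key}, put
\[
t=\sqrt{z-\ld_1},\qquad v=e^{\ii tx_l}u_1\in H^1_0(\Omega).
\]
Then $\|v\|=1$, and the product rule gives
\[
\Delta v+zv=2\ii t\,e^{\ii tx_l}\,\partial_lu_1\in L^2(\Omega).
\]
By \eqref{res}, the inequality $t^2\leq\ld_{k+1}$, and \eqref{CY},
\[
\ld_{k+1}-\ld_k\leq4t\,\|\partial_lu_1\|\leq4\sqrt{\frac{\ld_1\ld_{k+1}}{n}}\leq4\ld_1\sqrt{\frac{C_0(n)}{n}}\;k^{\frac1n}.\qedhere
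\]
\end{proof}

The proof of Theorem \ref{main} is now complete. The rest of the paper consists of a remark on \eqref{CY} and the proofs of the corollaries.

\begin{rem}
The bound \eqref{CY} is quoted here exactly as it is in \cite{CZY}. For a reader who prefers to quote nothing, we recall a proof with $C_0(n)=1+\frac4n$, due to Harrell and Stubbe \cite{HS1} and Harrell and Hermi \cite{HH}.

Fix $l$ and let $a_{mj}=\into x_lu_mu_j$. By \eqref{green} with $v=x_lu_m$, the Fourier coefficients of $-2\partial_lu_m$ are $(\ld_j-\ld_m)a_{mj}$. Hence
\[
\sum_j(\ld_j-\ld_m)a_{mj}^2=-2\into x_lu_m\partial_lu_m=1,\qquad
\sum_j(\ld_j-\ld_m)^2a_{mj}^2=4\|\partial_lu_m\|^2 .
\]
Writing $R_p(s)=\sum_m(s-\ld_m)_+^p$, we get
\[
4\sum_m(s-\ld_m)_+\|\partial_lu_m\|^2-R_2(s)
=\sum_{\ld_m<s}\sum_j(s-\ld_m)(\ld_j-s)(\ld_j-\ld_m)a_{mj}^2\geq0,
\]
because the terms with $\ld_j<s$ cancel in pairs and the others are nonnegative. Summing over $l$ gives $nR_2\leq4(sR_1-R_2)$, that is, $R_2\leq\theta sR_1$ with $\theta=\frac{4}{n+4}$. Since $R_2'=2R_1$, the function $s^{-2-n/2}R_2(s)$ is nondecreasing.

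Let $s_0=(1+\frac4n)\ld_1$, so that $R_2(s_0)\geq(s_0-\ld_1)^2=\theta^2s_0^2$. Let $s=\ld_{k+1}$; we may assume $s\geq s_0$. The Cauchy--Schwarz inequality gives $R_2(s)\leq\theta s\sqrt{kR_2(s)}$. Therefore
\[
\theta^2s^2(s/s_0)^{\frac n2}\leq R_2(s)\leq k\theta^2s^2,
\]
and so $\ld_{k+1}\leq s_0k^{2/n}$.
\end{rem}

On a manifold, any function with a unit gradient can take the place of $x_l$.

\begin{cor}\label{eikonal}
Let $f$ be real and smooth near $\overline\Omega$, with $|\n f|=1$. Let $q$ be a constant such that
\[
Q_f:=-(\Delta f)^2-2\n f\cdot\n\Delta f\leq q\quad\text{on }\Omega .
\]
Then $\ld_{k+1}-\ld_k\leq4\big(\ld_1+\frac q4\big)^{1/2}\sqrt{\ld_{k+1}}$ for every $k\geq1$.
\end{cor}

\begin{proof}
Take $z$ and $t$ as before, and $v=e^{\ii tf}u_1$. Then
\[
\Delta v+zv=\ii t\,e^{\ii tf}w,\qquad w=2\n f\cdot\n u_1+u_1\Delta f,
\]
so $\ld_{k+1}-\ld_k\leq2\sqrt{\ld_{k+1}}\,\|w\|$ by \eqref{res}. The cross term in $\|w\|^2$ is $2\into\Delta f\,\n f\cdot\n(u_1^2)$. Integrating it by parts, we find
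\[
\|w\|^2=4\into(\n f\cdot\n u_1)^2+\into Q_fu_1^2\leq4\ld_1+q.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
In the half-space $\{x_n>0\}$ with metric $x_n^{-2}\sum_l\mathrm dx_l^2$, take $f=\log x_n$, as in \cite{CZY}. Then $|\n f|=1$ and $\Delta f=-(n-1)$, so $Q_f=-(n-1)^2$. Apply Corollary \ref{eikonal} and bound $\ld_{k+1}$ by \eqref{CC}.
\end{proof}

\section{Proofs of Corollaries \ref{pinched} and \ref{general}}

\begin{proof}[Proof of Corollary \ref{pinched}]
The geometric estimate here is that of \cite{CZY}. Let $\rho$ be the distance from a point outside $\overline\Omega$. It is smooth near $\overline\Omega$ and $|\n\rho|=1$, so Bochner's formula gives
\[
Q_\rho=2|\mathrm{Hess}\,\rho|^2-(\Delta\rho)^2+2\,\mathrm{Ric}(\n\rho,\n\rho).
\]
Let $h_1\leq\cdots\leq h_{n-1}$ be the eigenvalues of $\mathrm{Hess}\,\rho$ on $(\n\rho)^\perp$. Put $\sigma_c=c^2/\sinh^2(c\rho)$ for $c>0$ and $\sigma_0=\rho^{-2}$. The Hessian comparison theorem \cite{P} states that
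\[
\sqrt{b^2+\sigma_b}\leq h_j\leq\sqrt{a^2+\sigma_a}.
\]
With $S=h_1+\cdots+h_{n-2}$, we have
\[
2|\mathrm{Hess}\,\rho|^2-(\Delta\rho)^2=h_{n-1}^2-S^2-2\sum_{j=1}^{n-2}h_j(h_{n-1}-h_j)\leq h_{n-1}^2-S^2 .
\]
Now $\sigma_c$ decreases in $c$ and $n\geq3$, so $\sigma_a\leq(n-2)^2\sigma_b$. Hence
\[
Q_\rho\leq a^2+\sigma_a-(n-2)^2(b^2+\sigma_b)-2(n-1)b^2\leq a^2-b^2-(n-1)^2b^2 .
\]
Corollary \ref{eikonal} and \eqref{CC} give the stated constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{general}]
Let $f$ be the distance from a point of $\Omega$. Choose a small geodesic ball $B$ with $\overline B\subset\Omega$ on which $f$ is smooth, and fix $\phi\in C_c^\infty(B)$ with $\|\phi\|=1$. With $z$ as in Lemma \ref{key}, the standard quasimode $v=e^{\ii\sqrt zf}\phi$ satisfies
\[
\Delta v+zv=e^{\ii\sqrt zf}\Big(\Delta\phi+\ii\sqrt z\,\big(2\n f\cdot\n\phi+\phi\Delta f\big)\Big).
\]
Thus \eqref{res} yields
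\[
\ld_{k+1}-\ld_k\leq2\|\Delta\phi\|+2\sqrt{\ld_{k+1}}\,\|2\n f\cdot\n\phi+\phi\Delta f\|,
\]
where the two norms do not depend on $k$. By domain monotonicity and Weyl's formula for $B$ (see \cite{Ch}), there is a constant $C$ with $\ld_{k+1}\leq\ld_{k+1}(B)\leq Ck^{2/n}$ for all $k\geq1$. This proves \eqref{gap}.
\end{proof}

\end{document}
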